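\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Punctured curves and regulators]
{The mixed Hodge structure on the fundamental group of punctured
curves and regulators of higher cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

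\begin{document}

\begin{abstract}
We determine how the mixed Hodge structure on the group ring of the
fundamental group of a once punctured curve, modulo any power of the
augmentation ideal, depends on the puncture. Modulo the fourth power,
and for two punctures whose difference is torsion, the whole
difference of the two structures is, integrally, the regulator of a
higher cycle of Bloch. This sharpens theorems of Colombo and of Sarkar
and Sreekantan. We also prove that the primitive regulator has infinite
order unless a hyperelliptic involution exchanges the punctures. In
particular the regulator of Collino's cycle has infinite order for
every hyperelliptic curve.
\end{abstract}

\maketitle
\addtocounter{section}{-1}

\section{Introduction}

Let $J$ be the augmentation ideal in the group ring of the fundamental
group of a smooth pointed variety. By Morgan \cite{Mo} and Hain
\cite{H1}, the quotients $J/J^m$ carry mixed Hodge structures (MHS).
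For a compact curve, Harris \cite{Ha} and Pulte \cite{Pu} related
$J/J^3$ to the Ceresa cycle. Kaenders \cite{Ka} computed the
contribution of a puncture to $J/J^3$.

Colombo \cite{Co} took the next step. Let $C$ be hyperelliptic of
genus $g$, with Weierstra{\ss} points $p,q_1,q_2$. From $J/J^4$ of the
pointed curves $(C-\{q_s\},p)$ she obtained classes
$e_1,e_2\in\Ext_{MHS}(\otimes^3H^1,H^1)$. Her theorem identifies a
contraction $Pe$ of $e_2-e_1$ with $2g+1$ times the primitive regulator
of Collino's cycle $Z\in CH^g(JC,1)$. Sarkar and Sreekantan \cite{SS}
pointed out errors in the proof. They treated any curve with
$Nq_1\sim Nq_2$, and constructed an extension class equal to
$(2g+1)N\reg(Z)$. The monodromy of Colombo's classes is studied in
\cite{Co} and \cite{LW}. For the \emph{general} hyperelliptic curve the
primitive regulator is known not to vanish (\cite{Cl}, \cite{CF},
\cite{Co}).

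These formulas concern a single contraction of $J/J^4$, they need
$q_1-q_2$ to be torsion, and they determine the regulator only up to
torsion. In this paper we remove these restrictions. Let $C$ be any
curve of genus $g\geq2$ and let $p,q_1,q_2$ be any three distinct
points. For each $k\geq 1$ an extension class $\e_k$ measures the whole
difference between the two MHS $J/J^{k+2}$. We show that $\e_k$ is the
image of the class of the space of paths from $q_1$ to $q_2$ in
$C-\{p\}$. Moreover, given the first MHS, the second one carries
exactly the same information as the image of $q_2$ in the $k$-th
Albanese manifold of $C-\{p\}$ (Thm.~\ref{A}). When $Nq_1\sim Nq_2$
this gives the integral equality (Thm.~\ref{B})
$$N\e_2=\kappa(r)\quad\text{in }\Ext_{MHS}(\otimes^3H^1,H^1).$$
Here $r$ is the middle K\"unneth component of the regulator of Bloch's
cycle on $C\times C$, which lifts $\reg(Z)$, and $\kappa$ is an
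explicit \emph{injective} map. Colombo's formula follows by
contraction, with a correction term of order two.

We also decide for every curve whether these invariants vanish
(Thm.~\ref{C}). The primitive regulator of $Z$ is zero if $C$ is
hyperelliptic and its involution exchanges $q_1$ and $q_2$. In all
other cases it has infinite order. Hence Collino's cycle is
indecomposable on every hyperelliptic jacobian of Picard number one.

In section 1 we express the regulators through the space of paths. In
section 2 we define the extensions and state the three theorems. In
section 3 we prove the first two by moving the puncture along a path.
In section 4 we prove the third by writing one period of the real
regulator as a relative entropy on the theta divisor. Section 5
discusses the limits of these results.

\section{Regulators and the space of paths}

In this section we recall the two higher cycles and compare their
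regulators with the extension defined by the paths from $q_1$ to $q_2$.

\subsection{Notation}
Throughout, $C$ is a smooth complex projective curve of genus $g\geq2$,
the points $p,q_1,q_2\in C$ are distinct, and $Y=C-\{p\}$. If $C$ is
hyperelliptic, $\iota$ is its involution. We call $q_1,q_2$
\emph{conjugate} if $C$ is hyperelliptic and $q_2=\iota q_1$. Two
distinct Weierstra{\ss} points of a hyperelliptic curve are never
conjugate. Paths are composed from left to right.

Let $H=H_1(C,\Z)$, of weight $-1$, with dual $H^1$, intersection form
$\la\,,\ra$ and symplectic basis $A_l,B_l$. Removing one point from $C$
does not change $H$. In the tensor algebra of $H$ put
$\theta=\sum_l[A_l,B_l]$. For $a\in H$ we have
\begin{equation}\label{basis}
a=\sum_l\bigl(\la A_l,a\ra B_l-\la B_l,a\ra A_l\bigr).
\end{equation}

For a torsion free MHS $V$ with negative weights put
$$\cJ(V)=V_\C/(F^0V+V_\Z),\qquad \cJ_\R(V)=V_\C/(F^0V+V_\R).$$
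Then $\Ext_{MHS}(\Z,V)=\cJ(V)$ by \cite{Ca}. Our convention is that the
class of an extension is an integral lift of $1$ minus a lift in $F^0$.
Its image in $\cJ_\R(V)$ is the class of the extension of real MHS.
Since $F^0V\cap V_\R=0$, both $\cJ$ and $\cJ_\R$ preserve short exact
sequences of such MHS.

\subsection{The cycles}\label{cycles}
Let $X$ be smooth projective of dimension $n$ with torsion free
homology. Let $\sum(C_j,f_j)\in CH^n(X,1)$, where the $f_j$ are rational
functions on curves $C_j\subset X$ with $\sum\dv f_j=0$. Choose a ray
$\ell\subset\mathbf P^1$ from $0$ to $\infty$, a branch of $\log$ on its
complement, and a 2-chain $S$ with $\partial S=\sum f_j^{-1}(\ell)$.
The regulator of the cycle is the class in
$\cJ(H_2(X))=F^1H^2(X,\C)^*/H_2(X,\Z)$ of
\begin{equation}\label{reg}
\alpha\longmapsto
\frac1{2\pi i}\sum_j\int_{C_j}\log(f_j)\,\alpha+\int_S\alpha .
\end{equation}
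This is the regulator of \cite{Co} divided by $2\pi i$. A cycle is
\emph{decomposable} if it has a representative with all $f_j$ constant.

Suppose that for some $N\geq 1$ there is a function $h$ on $C$ with
\begin{equation}\label{h}
\dv h=Nq_1-Nq_2,\qquad h(p)=1.
\end{equation}
It defines two cycles, which go back to Bloch (see \cite{SS}):
\begin{align*}
\Xi&=(\Delta,h)-(q_1\times C,h)-(C\times q_2,h)\in CH^2(C\times C,1),\\
Z&=(C_1,h)+(C_2,h)\in CH^g(JC,1).
\end{align*}
Here $\Delta$ is the diagonal, and $C_1,C_2$ are the images of $C$
under $x\mapsto x-q_1$ and $x\mapsto q_2-x$. For Weierstra{\ss} points
of a hyperelliptic curve and $N=2$, the cycle $Z$ is Collino's. We write
$$r\in\cJ(H\otimes H)$$
for the middle K\"unneth component of $\reg(\Xi)$. The \emph{primitive
regulator} of $Z$ is the image of $\reg(Z)\in\cJ(\wedge^2H)$ in
$\cJ(\wedge^2H/\Z[C])$.

\subsection{The class of the space of paths}
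We use the following results of \cite{H1} and \cite{HZ}. For a smooth
variety, the free abelian group on the homotopy classes of paths between
two points, modulo $J^m$, carries a MHS. Algebraic maps, composition and
inversion of paths, and the coproduct $\g\mapsto\g\otimes\g$ induce
morphisms of these inverse systems of MHS. If $H_1$ is pure of weight
$-1$, the weight filtration is the $J$-adic filtration. The complex dual
is the space of homotopy invariant iterated integrals of length $<m$ of
smooth logarithmic forms. Such an integral lies in $F^1$ if each of its
terms contains a form of type $(1,0)$.

Let $\Pi_k$ be this MHS for the paths in $Y$ from $q_1$ to $q_2$, with
$m=k+1$. The augmentation gives an extension
$$0\to I_k\to\Pi_k\to\Z\to0,\qquad
\Gr I_k=H\oplus\dots\oplus H^{\otimes k},$$
whose class we call $\beta_k\in\cJ(I_k)$. We have
$F^1\Pi_k^*=F^1I_k^*$, and $\beta_k\in(F^1I_k^*)^*/I_k$ is evaluation on
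any path from $q_1$ to $q_2$. Thus $\beta_1=q_2-q_1\in JC$.

Let $t=\sum_l\phi_l\otimes\psi_l\in F^1(H^1\otimes H^1)_\C$, written
with harmonic forms, one of each pair being holomorphic. Put
$\sigma_t=\sum_l\phi_l\wedge\psi_l$ and choose $w$ and $\mu$ with
$$\tfrac i\pi\partial\bar\partial w
=\sigma_t-\Bigl(\int_C\sigma_t\Bigr)\delta_p,\qquad
\mu=\tfrac i\pi\partial w .$$
The form $\mu$ has type $(1,0)$ and at most a logarithmic pole at $p$,
and $d\mu+\sigma_t=0$ on $Y$. Therefore
$\tilde t=\sum_l\int\phi_l\psi_l+\int\mu$ is a lift of $t$ to
$F^1\Pi_2^*$.

The next proposition is suggested by Beilinson's description of path
spaces as relative homology \cite{DG}. The expression for $\reg(Z)$
that appears in its proof is that of \cite{Co} and \cite{SS}.

\begin{prop}\label{pathreg}
Assume \eqref{h}. Then $N\beta_2=r$ in
$\cJ(H\otimes H)\subset\cJ(I_2)$, and $\reg(Z)$ is the image of $r$
under $a\otimes b\mapsto a\wedge b$.
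\end{prop}

\begin{proof}
Choose $\ell$ so that its interior contains neither $1$ nor a critical
value of $h$, and take $\log 1=0$. Then $\g=h^{-1}(\ell)$ is a sum of
$N$ paths $\g_j$ in $Y$ from $q_1$ to $q_2$, and $N\beta_2$ is
evaluation on $\g$. A holomorphic form has trace zero on $\mathbf P^1$,
so its integral over $\g$ is zero. Hence $N\beta_2$ is the element
$t\mapsto\tilde t(\g)$ of $\cJ(H\otimes H)$.

On $Y-\g$ we have $\log(h)\sigma_t=-d(\log(h)\mu)$, because
$dh\wedge\mu=0$. Apply Stokes' theorem. The point $p$ does not
contribute, since $\log h(p)=0$, and neither do $q_1,q_2$, where $\mu$
is smooth. The jump of the logarithm gives
$\int_C\log(h)\sigma_t=2\pi i\int_\g\mu$. So
\begin{equation}\label{rformula}
\tilde t(\g)=\frac1{2\pi i}\int_C\log(h)\,\sigma_t
+\sum_{j,l}\int_{\g_j}\phi_l\psi_l .
\end{equation}
Let $S$ be the sum of the triangles
$\{(\g_j(s),\g_j(s')):s\leq s'\}$ in $C\times C$. Its boundary is
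$\Delta(\g)-q_1\times\g-\g\times q_2$. With this chain, \eqref{reg} for
$\Xi$ and $\alpha=\sum pr_1^*\phi_l\wedge pr_2^*\psi_l$ is the right
hand side of \eqref{rformula}. This proves $N\beta_2=r$.

For $Z$ use the image of $-S$ under $(x,y)\mapsto y-x$. This gives
$$\reg(Z)(\phi\wedge\psi)=\frac2{2\pi i}\int_C\log(h)\,\phi\wedge\psi
+\sum_j\int_{\g_j}(\phi\psi-\psi\phi),$$
which is \eqref{rformula} for $t=\phi\otimes\psi-\psi\otimes\phi$.
\end{proof}

\subsection{The real class}
We no longer assume \eqref{h}. Let $u$ be the real function with
$$\tfrac i\pi\partial\bar\partial u=\delta_{q_1}-\delta_{q_2},
\qquad u(p)=0 .$$
If \eqref{h} holds, then $u=\frac1N\log|h|$. On $\Omega=H^0(C,K_C)$
consider the hermitian forms
$$(\omega,\eta)=i\int_C\omega\wedge\bar\eta,\qquad
T(\omega,\eta)=i\int_Cu\;\omega\wedge\bar\eta .$$

\begin{prop}\label{real}
The image of $\beta_2$ in $\cJ_\R(I_2)$ is zero if and only if $T=0$.
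\end{prop}

\begin{proof}
The real dual of $\cJ_\R(I_2)$ consists of the maps $\im\lambda$, where
$\lambda\in F^1I_2^*$ is real on $I_2$. Such a $\lambda$ is determined
by its restriction $t$ to $H\otimes H$, since $F^1H^1$ contains no
nonzero real class. The tensor $t$ is real of type $(1,1)$.

Conversely, for any such $t$ we can take $w$ real. Then
$\im\mu=dw/2\pi$. By Green's formula, every path $\g$ in $Y$ from $q_1$
to $q_2$ satisfies
$$\im\tilde t(\g)=\frac{w(q_2)-w(q_1)}{2\pi}
=-\frac1{2\pi}\int_Cu\,\sigma_t .$$
So $\tilde t$ is real on $I_2$, and this number is the value of
$\im\tilde t$ on $\beta_2$. Finally, the forms $\sigma_t$ have the same
complex span as the forms $\omega\wedge\bar\eta$.
\end{proof}

\section{Extensions}

Fix $k\geq1$. For $s=1,2$ let $J_s$ be the augmentation ideal of
$\Z\pi_1(C-\{q_s\},p)$, and put $V_s=J_s/J_s^{k+2}$. Both MHS have the
graded quotient $H\oplus\dots\oplus H^{\otimes(k+1)}$. We call a linear
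map $V_2\to V_1$ \emph{marked} if it preserves $W$ and induces the
identity on the graded quotient.

\subsection{The difference of the two structures}
Put $M_k=W_{-1}\Hom(V_2,V_1)$. Let $E_k\subset W_0\Hom(V_2,V_1)$ be the
sub-MHS of maps that induce a multiple of the identity on the graded
quotient. We define
$$\e_k\in\cJ(M_k)$$
as the class of $0\to M_k\to E_k\to\Z\to0$. It is represented by
$\varphi_\Z-\varphi_F$, where $\varphi_\Z$ is an integral marked map and
$\varphi_F$ is a complex marked map that preserves $F$. So $\e_k=0$
exactly when there is a marked isomorphism of MHS. The same holds for
$\cJ_\R(M_k)$ and real MHS. For $k=2$ the group $\cJ(M_2)$ contains
$$\cJ(W_{-2}M_2)=\cJ(\Hom(H,H^{\otimes3}))
=\Ext_{MHS}(\otimes^3H^1,H^1).$$

There is also a multiplicative version. Let $U=1+W_{-1}\End(V_1)$. The
MHS with the same graded quotient as $V_1$ are classified, up to marked
isomorphism, by $U_\Z\backslash U_\C/F^0U$. The class of $V_2$ is that of
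$\varphi_\Z\varphi_F^{-1}$.

\subsection{Higher Albanese manifolds}
Let $G$ be the $k$-step unipotent completion of $\pi_1(Y,q_1)$, viewed
inside the group algebra modulo $J^{k+1}$. Let $G_\Z$ be the image of
$\pi_1(Y,q_1)$. The $k$-th Albanese manifold of $(Y,q_1)$ is
$G_\Z\backslash G_\C/F^0G$, see \cite{HZ}. Let $\g_F\in F^0\Pi_k$ be the
element of augmentation $1$ in the summand $I^{0,0}$ of Deligne's
bigrading. It is group-like, because the bigrading is compatible with
morphisms and tensor products. The Albanese image of $q_2$ is the class
of $\g\g_F^{-1}$, for any path $\g$ in $Y$ from $q_1$ to $q_2$.

\subsection{Moving the puncture}
Let $X=C\times C-\Delta$, and define
$$j_s:C-\{q_s\}\to X,\quad x\mapsto(x,q_s),\qquad
j:Y\to X,\quad y\mapsto(p,y).$$
The projection $pr_2:X\to C$ is a fibre bundle and $\pi_2(C)=0$. Hence
$j_s$ identifies $\pi_1(C-\{q_s\},p)$ with the kernel of $pr_{2*}$. A
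path $\g$ in $Y$ from $q_1$ to $q_2$ therefore defines an isomorphism
$P(\g):\pi_1(C-\{q_2\},p)\to\pi_1(C-\{q_1\},p)$ by
\begin{equation}\label{push}
j_1(P(\g)\alpha)=j(\g)\,j_2(\alpha)\,j(\g)^{-1}.
\end{equation}
This is the point pushing map of Birman \cite{Bi}. We extend $P$
linearly. We use the same definition for loops at $q_1$, so that
$P(\g'\g)=P(\g')P(\g)$.

\subsection{The hyperelliptic case}\label{hyp}
We recall the classes of \cite{Co} in homological form. Let $k=2$, and
let $p,q_1,q_2$ be Weierstra{\ss} points of a hyperelliptic curve. The
endomorphism $1-\iota$ of $J_s/J_s^3$ induces a morphism
$H\to J_s/J_s^3$. The class $e_s\in\cJ(\Hom(H,H^{\otimes3}))$ is the
pull back of $0\to H^{\otimes3}\to V_s\to J_s/J_s^3\to0$ along this
morphism.

For $f\in\Hom(H,H^{\otimes3})$ let $\bar f\in\End(H)$ be obtained by
contracting the last two factors with $\la\,,\ra$, and put
$$c(f)=\sum_l\bigl(A_l\wedge\bar f(B_l)-B_l\wedge\bar f(A_l)\bigr)
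\in\wedge^2H .$$
Colombo's class is $e=c(e_2-e_1)$, and $Pe$ is its primitive part. We
choose $y_s\in H$ such that $\frac12y_s=q_s-p$ in $JC=H_\R/H$.

\subsection{Main results}

\begin{thm}\label{A}
Let $C$ be any curve of genus $g\geq2$, let $p,q_1,q_2$ be any distinct
points, and let $k\geq1$.
\begin{enumerate}
\item The map $P$ induces a morphism of MHS $I_k\to M_k$, and
$$\e_k=P(\beta_k).$$
\item The map $P$ induces an injection
$$G_\Z\backslash G_\C/F^0G\longrightarrow U_\Z\backslash U_\C/F^0U$$
which takes the Albanese image of $q_2$ to the class of $V_2$. The same
is true with $\R$ in place of $\Z$.
\end{enumerate}
\end{thm}

Define a morphism of Hodge structures
$$\kappa:H\otimes H\to\Hom(H,H^{\otimes3}),\qquad
\kappa(a\otimes b)(x)=\la x,b\ra\,[\theta,a].$$

\begin{thm}\label{B}
\begin{enumerate}
\item The map
$\kappa:\cJ(H\otimes H)\to\Ext_{MHS}(\otimes^3H^1,H^1)$ is injective.
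\item The class $N\e_2$ lies in $\Ext_{MHS}(\otimes^3H^1,H^1)$ if and
only if $Nq_1\sim Nq_2$. In that case
$$N\e_2=\kappa(r).$$
In particular $N\e_2$ determines $r$ and $\reg(Z)$, and
$c(N\e_2)=-(2g+1)\reg(Z)$.
\item In the situation of \ref{hyp}, with $N=2$, we have
\begin{align*}
e_1-e_2&=\kappa\bigl(r+\tfrac12\,y_1\otimes(y_2-y_1)\bigr),\\
e&=(2g+1)\reg(Z)+\tfrac12\,y_1\wedge y_2 .
\end{align*}
\end{enumerate}
\end{thm}

The term $\frac12y_1\wedge y_2$ does not appear in \cite{Co}. Its
primitive part has order exactly two, because modulo $2$ the bivector
$y_1\wedge y_2$ has rank $2$ while $[C]$ has rank $2g$. So $Pe$ depends
on $p$, and $2Pe$ does not.

\begin{thm}\label{C}
\begin{enumerate}
\item There is a marked isomorphism of real MHS
$J_2/J_2^4\to J_1/J_1^4$ if and only if $q_1,q_2$ are conjugate and
$u(\iota p)=0$. In all other cases $\e_2$ has infinite order.
\item Assume \eqref{h}. The primitive regulator of $Z$ is zero if
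$q_1,q_2$ are conjugate, and has infinite order otherwise. In the second
case, if $JC$ has Picard number one, no nonzero multiple of $Z$ is
decomposable.
\end{enumerate}
\end{thm}

\section{Point pushing and proof of Theorems \ref{A} and \ref{B}}

We first show that $P$ respects the MHS. This is an instance of the
principle of Hain and Zucker \cite{HZ} that parallel transport in a
unipotent variation is a morphism of MHS; we give a direct proof. Then
we compute $P$ on the graded quotients and deduce the two theorems.

\subsection{Compatibility with the Hodge structures}
Write $\pi=\pi_1(C-\{q_1\},p)$, and let $\Gamma^n$ denote the lower
central series. Since $\pi$ is free, its graded Lie algebra is the free
Lie algebra $L=\bigoplus L_n$ on $H$. The same holds for $\pi_1(Y,q_1)$.
By the Shirshov--Witt theorem, subalgebras of a free Lie algebra over a
field are free. Hence two commuting elements are linearly dependent, and
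$L$ has trivial centre over every field.

Applying $pr_1$ to \eqref{push} shows that $P(\g)$ is the identity on
$H$. In the same way, conjugation by $\pi_1(X)$ is trivial on
$H=\pi/\Gamma^2\pi$. So $P(\g)$ is marked. For a loop $\g'$, the operator
$P(\g')-1$ raises the $J$-adic filtration by one. It follows that $P$
induces a map $\Pi_k\to E_k$ compatible with the projections to $\Z$.

\begin{lem}\label{inj}
The map $j_1$ is injective on the rational graded Lie algebras of the
fundamental groups, and on $\Q\pi/J_1^m$ for every $m$.
\end{lem}

\begin{proof}
Since $\pi_1(X)$ acts trivially on $\pi/\Gamma^2\pi$, the three subgroups
lemma gives $[\Gamma^m\pi_1(X),\pi]\subset\Gamma^{m+1}\pi$. Let
$\alpha\in\Gamma^n\pi$, and suppose $\alpha^d\in\Gamma^{n+1}\pi_1(X)$
for some $d>0$. Then $[\alpha^d,\pi]\subset\Gamma^{n+2}\pi$. So the class
of $\alpha$ in $L_n\otimes\Q$ is central, and therefore zero.

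By Quillen's theorem \cite{Qu}, the graded ring of a rational group
algebra is the enveloping algebra of the graded Lie algebra of the group.
The second assertion now follows from the Poincar\'e--Birkhoff--Witt
theorem.
\end{proof}

\begin{prop}\label{morph}
The map $P:\Pi_k\to E_k$ is a morphism of MHS. So is
$P:\Z\pi_1(Y,q_1)/J^{k+1}\to\End(V_1)$.
\end{prop}

\begin{proof}
By \eqref{push}, the map $\g\otimes\alpha\mapsto j_1(P(\g)\alpha)$ is
composed of the coproduct, inversion, the maps $j$ and $j_2$, and
composition of paths. So it is a morphism of MHS. By Lemma \ref{inj},
$j_1$ is an injective morphism, and morphisms are strict for $W$ and
$F$. Hence $\g\otimes\alpha\mapsto P(\g)\alpha$ preserves both
filtrations. The argument for loops is the same.
\end{proof}

\subsection{The graded action}
For a loop at $q_1$ with class $a\in H$, the operator $P(a)-1$ induces a
derivation $D_a$ of degree one of the tensor algebra $\Gr\Z\pi$.

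\begin{lem}\label{D}
For $a,b,x\in H$ we have
$$D_ax=\la x,a\ra\theta,\qquad D_a\theta=[\theta,a],\qquad
D_aD_bx=\kappa(a\otimes b)(x).$$
\end{lem}

\begin{proof}
We have $[C\times pt]\cdot\Delta=1$ and
$(x\times a)\cdot\Delta=-\la x,a\ra$. By the Gysin sequence,
$H_1(X)=H\oplus H$, and $x\times a+\la x,a\ra[C\times pt]$ comes from
$H_2(X)$. The composite
$$H_2(X)\to\wedge^2H_1(X)\to\Gamma^2\pi_1(X)/\Gamma^3\pi_1(X)$$
is zero, as one sees by representing a class by a closed surface.
Therefore $[j_1x,ja]+\la x,a\ra j_1\theta=0$. Since
$j_1(D_ax)=[ja,j_1x]$, Lemma \ref{inj} gives the first formula. The
second follows from \eqref{basis}, and the third from the first two.
\end{proof}

Extend $a\mapsto D_a$ to a homomorphism of Lie algebras $w\mapsto D_w$
on $L$. Injectivity results of the following kind are familiar from the
theory of surface braid groups (compare \cite{NTU}). We need an integral
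form.

\begin{lem}\label{prim}
For every $n\geq 1$, the map $L_n\to\Hom(H,H^{\otimes(n+1)})$,
$w\mapsto D_w|_H$, is injective with torsion free cokernel.
\end{lem}

\begin{proof}
It is enough to show that $D:L\to\mathrm{Der}(L)$ is injective after
tensoring with any field. Let $R\subset L$ be the ideal generated by
$\theta$. Lemma \ref{D} and \eqref{basis} give $D_\theta=\ad\theta$.
Hence for $a,b\in H$
$$[\ad b,D_a]=-\ad(D_ab)=\la a,b\ra D_\theta=D_{D_ba}.$$
By the Leibniz rule, $[\ad b,D_w]=D_{D_bw}$ for all $w\in L$. As
$D_bL\subset R$, the space $D(R)$ is stable under brackets with $\ad b$.
It contains $\ad\theta$, so it contains $\ad(R)$.

The map $\ad$ is injective. Comparing dimensions in each degree, we see
that $D$ is injective on $R$. Thus the ideal $\ker D$ meets $R$
trivially, and so it commutes with $\theta$. Its elements are then
multiples of $\theta\in R$, and $\ker D=0$.
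\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Thm.~\ref{A}]
By Prop.~\ref{morph}, $P:\Pi_k\to E_k$ is a morphism of extensions of
$\Z$. This gives (1). The same proposition shows that $P$ is a
homomorphism $G\to U$ which respects $F^0$ and the integral points. We
may take $\varphi_\Z=P(\g)$ and $\varphi_F=P(\g_F)$, so the class of
$V_2$ is that of $P(\g\g_F^{-1})$.

It remains to prove injectivity. Suppose that
$$P(x')=\lambda\,P(x)\,f,\qquad x,x'\in G_\C,\quad\lambda\in U_\Z,
\quad f\in F^0U .$$
Let $G^n$ and $U^n$ be the subgroups of elements congruent to $1$ modulo
$W_{-n}$. Assume that $x^{-1}x'\in G^n$ and $\lambda,f\in U^n$ for some
$n\leq k$. This holds for $n=1$. Let $w\in L_n\otimes\C$ be the class of
$x^{-1}x'$. The group $U^n/U^{n+1}=\Gr^W_{-n}\End(V_1)$ is central in
$U/U^{n+1}$, so in this group
$$D_w=[\lambda]+[f].$$

By Lemma \ref{prim}, the cokernel of $D:L_n\to\Gr^W_{-n}\End(V_1)$ is a
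torsion free Hodge structure of weight $-n$. The image of $[\lambda]$ in
it is integral and lies in $F^0$, so it is zero. Therefore $w=w'+w''$,
with $w'\in L_n$, $w''\in F^0L_n$, $[\lambda]=D_{w'}$ and
$[f]=D_{w''}$. Lift $w'$ to $z'\in G_\Z\cap G^n$ and $w''$ to
$z''\in F^0G\cap G^n$. Replace $x',\lambda,f$ by
$$z'^{-1}x'z''^{-1},\qquad P(z')^{-1}\lambda,\qquad fP(z'')^{-1}.$$
The double coset of $x'$ is unchanged, and the assumption now holds for
$n+1$. At $n=k+1$ we get $x'=x$. The proof over $\R$ is the same.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{B}]
(1) The map $a\mapsto[\theta,a]$ is injective over every field. Hence so
is $\kappa$, and its cokernel is torsion free. Now use the exactness of
$\cJ$.

(2) By Thm.~\ref{A}, the image of $N\e_2$ in $\cJ(\Gr^W_{-1}M_2)$ is
$D(N\beta_1)$. By Lemma \ref{prim} it vanishes exactly when
$N\beta_1=N(q_2-q_1)=0$. By Lemma \ref{D}, $P$ restricts to $\kappa$ on
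$H\otimes H\subset I_2$. So Prop.~\ref{pathreg} gives
$N\e_2=P(N\beta_2)=\kappa(r)$.

Contraction of the last two factors takes $\theta\otimes a$ to $-a$ and
$a\otimes\theta$ to $2ga$. With \eqref{basis} this gives
\begin{equation}\label{ck}
c(\kappa(a\otimes b))=-(2g+1)\,a\wedge b ,
\end{equation}
and the last assertion follows from Prop.~\ref{pathreg}.

(3) Identify $V_1\otimes\C$ and $V_2\otimes\C$ with their common graded
quotient by Deligne's bigrading. Then $F$ is preserved, $\iota$ acts by
$(-1)^n$ on $H^{\otimes n}$, and we can take $\varphi_F=1$. Let $\g$ be
a path in $Y$ from $q_1$ to $q_2$. Write $P(\g)=1+\varphi'+\varphi''$,
with $\varphi',\varphi''$ of degrees $1,2$. Then
$P(\iota\g)=\iota P(\g)\iota=1-\varphi'+\varphi''$. Adding and
subtracting, we find
$$2\e_2=[2\varphi''],\qquad 2\varphi'=D_v,$$
where $v\in H$ is the class of $\g-\iota\g$. Note that
$v\equiv y_2-y_1$ modulo $2$.

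Let $s=1+s'+s''$ be an integral section of $V_2\to H$, decomposed by
degrees in the same way. Then $P(\g)s$ is an integral section of
$V_1\to H$. Hence $e_2=[2s'']$ and
$e_1=[2(s''+\varphi's'+\varphi'')]$, so that
\begin{equation}\label{diff}
e_1-e_2=2\e_2+[D_vs'].
\end{equation}

We now choose $s$. Join $h(p)$ to the other $2g$ finite branch points of
$h$ by arcs in $\C$ that meet only at $h(p)$. Their preimages are loops
$\alpha_1,\dots,\alpha_{2g}$ at $p$, whose union is a deformation retract
of $C-\{q_2\}$. Their classes $x_l$ form a basis of $H$, and
$\iota\alpha_l=\alpha_l^{-1}$. Put $s(x_l)=\alpha_l-1$. Modulo $J_2^3$,
$$2s'(x_l)=(1+\iota)(\alpha_l-1)=\alpha_l+\alpha_l^{-1}-2
=x_l\otimes x_l .$$
Therefore, modulo integral tensors,
$$D_vs'(x_l)=\tfrac12\la x_l,v\ra(\theta\otimes x_l+x_l\otimes\theta)
\equiv\tfrac12\la x_l,v\ra[\theta,x_l].$$

Number the loops so that $\alpha_1$ passes through $q_1$. Then
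$x_1\equiv y_1$ modulo $2$. Modulo $2$, the class $v$ is represented by
the preimage of an arc from $0$ to $\infty$ which meets the chosen arcs
only at $0$. So $\la x_l,v\ra$ is odd exactly for $l=1$, and
$[D_vs']=[\frac12\kappa(y_1\otimes v)]$. The first formula now follows
from \eqref{diff} and (2). The second follows from \eqref{ck}, as $2g+1$
is odd.
\end{proof}

\section{The real regulator and proof of Theorem \ref{C}}

Hain \cite{H2} studied the real periods of path spaces of length two,
and showed that their vanishing locus is nowhere dense. Here we
determine that locus for $Y$. By Prop.~\ref{real}, the main point is to
show that $T$ is not a multiple of the form $(\,,)$. We do this by
comparing its traces on two hyperplanes.

\subsection{Two measures on the theta divisor}
Put $n=g-1$. Let $\Omega_s\subset\Omega$ be the hyperplane of forms
vanishing at $q_s$. Choose an orthonormal basis
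$\omega_{s,1},\dots,\omega_{s,n}$ of $\Omega_s$ and put
$$\tau_s=\sum_aT(\omega_{s,a},\omega_{s,a}).$$

Let $\Theta^0$ be the variety of effective divisors $z=x_1+\dots+x_n$
with $h^0(z)=1$. It is a dense open subset of the symmetric product
$C^{(n)}$, and it embeds in $\mathrm{Pic}^n(C)$ as the smooth locus of
the theta divisor. Let $\Phi_s$ be the restriction to $\Theta^0$ of the
translation invariant form $\omega_{s,1}\wedge\dots\wedge\omega_{s,n}$.
Its pull back to $C^n$ is $\det(\omega_{s,a}(x_b))$. Let $\nu_s$ be the
probability measure on $\Theta^0$ proportional to $|\Phi_s|^2$.

\begin{prop}\label{entropy}
We have
\begin{equation}\label{KL}
\tau_1-\tau_2=\frac14\int_{\Theta^0}
\log\Bigl(\frac{d\nu_1}{d\nu_2}\Bigr)(d\nu_1-d\nu_2).
\end{equation}
This number is strictly positive unless $q_1,q_2$ are conjugate.
\end{prop}

The integral in \eqref{KL} is the symmetrized relative entropy of
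$\nu_1$ and $\nu_2$.

\begin{proof}
Put $\hat u(z)=\sum_bu(x_b)$. This function has logarithmic
singularities on $C^n$, so it is integrable for both measures. Expanding
the determinant and using orthonormality, we get
\begin{equation}\label{trace}
\tau_s=\int_{\Theta^0}\hat u\,d\nu_s .
\end{equation}

For $z\in\Theta^0$ there is a nonzero form $\omega_z\in\Omega$, unique up
to a scalar, with $\dv\omega_z\geq z$. Write $\dv\omega_z=z+z^*$. By
Riemann--Roch, $z\mapsto z^*$ is an involution of $\Theta^0$. It is
induced by the map $z\mapsto K_C-z$ of $\mathrm{Pic}^n(C)$, so it
multiplies $\Phi_s$ by $(-1)^n$. In particular it preserves $\nu_s$.

Fix local coordinates at $q_1,q_2$ in order to evaluate forms there. If
$f$ is a rational function with no zero or pole at $q_1,q_2$, Green's
formula gives $u(\dv f)=\log|f(q_1)/f(q_2)|$. Apply this to
$f=\omega_z/\omega_0$, where $\omega_0$ is a fixed general form. For
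general $z$ we obtain
\begin{equation}\label{green}
\hat u(z)+\hat u(z^*)
=\log\Bigl|\frac{\omega_z(q_1)}{\omega_z(q_2)}\Bigr|+\text{const}.
\end{equation}

Let $\eta_1,\dots,\eta_g$ be a basis of $\Omega$. For general $z$ we can
take for $\omega_z(y)$ the determinant of the values of the $\eta_a$ at
$x_1,\dots,x_n,y$. Put $y=q_s$ and pass to a basis that extends the basis
of $\Omega_s$. The determinant becomes a nonzero constant times
$\det(\omega_{s,a}(x_b))$. Hence
\begin{equation}\label{ratio}
\frac{\omega_z(q_1)}{\omega_z(q_2)}
=\text{const}\cdot\frac{\Phi_1}{\Phi_2}(z).
\end{equation}
By \eqref{green} and \eqref{ratio},
$$\tfrac12\bigl(\hat u(z)+\hat u(z^*)\bigr)
=\tfrac14\log\frac{d\nu_1}{d\nu_2}(z)+\text{const}.$$
Integrate against $\nu_1-\nu_2$, which is invariant under the involution
and has total mass zero. With \eqref{trace} this gives \eqref{KL}.

The integrand in \eqref{KL} is nonnegative, since $(t-1)\log t\geq0$ for
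$t>0$. If the integral vanishes, then $\nu_1=\nu_2$, and the meromorphic
function \eqref{ratio} is constant. The map $z\mapsto[\omega_z]$ from
$\Theta^0$ to $\mathbf P(\Omega)$ has finite fibres, so it is dominant.
Thus evaluation at $q_1$ and evaluation at $q_2$ are proportional on
$\Omega$. By Riemann--Roch $h^0(q_1+q_2)=2$, so $q_1,q_2$ are conjugate.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{C}]
(1) The morphism $P:I_2\to M_2$ is injective, since its graded pieces
$D$ and $\kappa$ are. By Thm.~\ref{A} and Prop.~\ref{real}, a marked
isomorphism of real MHS exists if and only if $T=0$. If $T=0$, then
$q_1,q_2$ are conjugate by Prop.~\ref{entropy}. For conjugate points,
$u+u\circ\iota$ is harmonic on $C$, so it is the constant $u(\iota p)$.
The forms $\omega\wedge\bar\eta$ are $\iota$-invariant, and therefore
$T(\omega,\eta)=\frac12u(\iota p)(\omega,\eta)$. This proves (1).

(2) If $q_1,q_2$ are conjugate, then $q_2-x=\iota x-q_1$ in $JC$. So
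$Z=(C_1,h\cdot(h\circ\iota))$, and this function is constant. Hence
$\reg(Z)$ is a multiple of $\int_C$, and its primitive part is zero.

Otherwise consider the real $(1,1)$-form on $JC$
$$\alpha=i\sum_a\bigl(\omega_{1,a}\wedge\bar\omega_{1,a}
-\omega_{2,a}\wedge\bar\omega_{2,a}\bigr).$$
It satisfies $\int_C\alpha=0$. So the imaginary part of evaluation on
$\alpha$ is a homomorphism $\cJ(\wedge^2H/\Z[C])\to\R$. By \eqref{reg}
and Prop.~\ref{entropy},
$$\im\reg(Z)(\alpha)=-\frac1\pi\int_C\log|h|\,\alpha
=-\frac N\pi(\tau_1-\tau_2)<0 .$$
Thus the primitive regulator has infinite order. If $JC$ has Picard
number one, the class of every curve in $JC$ is proportional to $[C]$.
The homomorphism then vanishes on the regulators of all decomposable
cycles.
\end{proof}

\subsection{Explicit indecomposable cycles}
Since Thm.~\ref{C} needs no genericity assumption, it applies to
individual curves over $\Q$.

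\begin{cor}
Let $f\in\Q[x]$ have degree $2g+2\geq6$ and Galois group $S_{2g+2}$, and
let $C$ be the curve $y^2=f(x)$. Then each Collino cycle has infinite
order in $CH^g(JC,1)$ modulo decomposable cycles. Together they generate
a subgroup of this quotient of rank at least $2g+1$.
\end{cor}

By \cite{Os} one can take $f=x^{2g+2}-x-1$.

\begin{proof}
Zarhin \cite{Za} proved that $\End(JC)=\Z$ for such $f$. So the Picard
number is one, and Thm.~\ref{C} gives the first assertion. Modulo
decomposable cycles, $Z$ depends only on the ordered pair $(q_1,q_2)$,
and it changes sign when the points are exchanged. The group
$\mathrm{Aut}(\C)$ acts on the quotient and permutes these classes
through $S_{2g+2}$. Their rational span is therefore a nonzero quotient
of the representation $\wedge^2\Q^{2g+2}$. The two irreducible summands
of this representation have dimensions $2g+1$ and $g(2g+1)$.
\end{proof}

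\section{Final Remarks}

\subsection{The Picard number}
The regulator cannot detect indecomposability for every curve. Take
$y^2=x^{2g+1}-x$, with $q_1,q_2$ over $0,\infty$. Let $\rho$ be the
automorphism $(x,y)\mapsto(\zeta^2x,\zeta y)$, where $\zeta$ is a
primitive $4g$-th root of unity. It fixes $Z$ modulo decomposable cycles.
Its eigenvalues on $\Omega$ are $\zeta,\zeta^3,\dots,\zeta^{2g-1}$, so
its invariants in $\wedge^2H$ are Hodge classes. Hence $1-\rho$ is an
isogeny of the quotient of $\wedge^2H$ by the Hodge classes, and
$\reg(Z)$ is torsion in the intermediate jacobian of this quotient. Its
primitive part still has infinite order, by Thm.~\ref{C}.

\subsection{Conjugate points}
Let $q_1,q_2$ be conjugate with $u(\iota p)=0$, which holds for example
when $p$ is a Weierstra{\ss} point. The integral structures are already
distinguished by $\e_1$, while the real structures on $J/J^4$ agree. We
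have not determined whether the real structures on $J/J^5$ always differ.
Thm.~\ref{A} reduces this to a question about the third Albanese map of
$Y$. In the $\ell$-adic analogue over a $p$-adic field, $\ell\neq p$,
Betts and Dogra \cite{BD} proved that paths of length three separate the
components of the reduction.

\end{document}
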